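\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ch}{\operatorname{ch}}\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\rk}{\operatorname{rank}}

\title{A Converse to the Soul Theorem in Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=Q/H$ be the quotient of a closed nonnegatively curved manifold by a
free isometric action of a compact connected Lie group. We determine exactly
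when there is an integer $N$ such that every vector bundle of rank at least
$N$, whose $K$-theory class comes from the representation ring of $H$, is
itself an associated bundle. It follows that all complex bundles of large rank
over full flag manifolds and Bott manifolds, and all real bundles of large
rank over certain manifolds of every even dimension, admit complete metrics of
nonnegative sectional curvature.
\end{abstract}

\maketitle
\setcounter{section}{1}

The subject of this paper is the existence of complete metrics of nonnegative
sectional curvature on vector bundles. Under a hypothesis on the rational
cohomology of the base, we show that the classical quotient construction
yields every bundle of large rank that it is not prevented from yielding by
$K$-theory. The meaning of ``large'' depends on the base alone, and not on the
bundle or on the size of its characteristic classes.

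The hypothesis is necessary as well as sufficient, and it is easy to test. It
holds for all full flag manifolds and all Bott manifolds. It fails for $S^4$
and $\CP^2$, and we explain below how the conclusion fails with it.

By the soul theorem of Cheeger and Gromoll \cite{CG}, a complete open manifold
of nonnegative curvature is diffeomorphic to a vector bundle over a closed
manifold of nonnegative curvature. They asked which bundles occur. The basic
source of examples is the following. Let a compact Lie group $H$ act freely on
a closed connected manifold $Q$, and put $M=Q/H$. If $Q$ has an $H$-invariant
metric of nonnegative curvature and $V$ is an orthogonal representation of
$H$, then by O'Neill's formula $Q\times_HV$ has a complete metric of
nonnegative curvature, and so does its unit sphere bundle. Let $\F$ stand for
$\R$ or $\C$, and write $K_\R=KO$ and $K_\C=K$.

\begin{definition}
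An $\F$-vector bundle over $M$ is \emph{associated} if it is isomorphic to
$Q\times_HV$ for an $\F$-representation $V$ of $H$. The classes of these
bundles generate a subring $A_\F$ of $K_\F(M)$. A bundle is \emph{virtually
associated} if its class lies in $A_\F$.
\end{definition}

When $Q$ is a Lie group and $H$ a subgroup, the associated bundles are the
homogeneous ones. Guijarro, Sadun and Walschap \cite{GSW} proved that over a
simply connected symmetric space of compact type these are precisely the
bundles with a parallel connection.

Suppose that $H$ is connected. Let $C=\bigoplus C^{2i}$ be the image of
$H^*(BH;\Q)$ in $H^*(M;\Q)$, and put
\begin{equation}
C_\C^+=\bigoplus_{i>0}C^{2i},\qquad C_\R^+=\bigoplus_{i>0}C^{4i}.
\end{equation}
The space $C^2$ is spanned by the first Chern classes of associated line
bundles. Our hypothesis has two parts, the first of which is empty if $C^2=0$.

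\medskip
\noindent\textbf{Condition A} (over $\F$):
\begin{itemize}
\item[(A1)] Some classes $x_1,\dots,x_s$ that span $C^2$ satisfy
$x_1^2+\dots+x_s^2=0$.
\item[(A2)] $C_\F^+$ is contained in the ideal of $C$ generated by $C^2$.
\end{itemize}
\medskip

By a \emph{flag manifold} we mean the quotient of a compact connected Lie
group by a maximal torus; a point is allowed. A \emph{Bott manifold} is the
last term of a tower $M_m\to\dots\to M_0=\{\mathrm{pt}\}$ in which
$M_i=P(\C\oplus\xi_i)$ for a line bundle $\xi_i$ over $M_{i-1}$. It is the
quotient of $(S^3)^m$ by a free isometric action of $T^m$. The following is
proved in \S4.

\begin{theorem}\label{when}
Condition A holds over both fields for the quotient of a compact connected Lie
group by any torus subgroup, and for every Bott manifold. A compact simply
connected homogeneous space of positive Euler characteristic satisfies
Condition A over $\C$ if and only if it is a flag manifold. It satisfies
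Condition A over $\R$ if and only if it is a flag manifold, or the product of
one with a sphere $S^{4j+2}$.
\end{theorem}

Our principal result identifies this condition with a uniform bound on the
rank.

\begin{main}
Let $M=Q/H$ with $H$ connected. The following are equivalent.
\begin{enumerate}
\item Condition A holds over $\F$.
\item There is an integer $N$ such that every virtually associated
$\F$-vector bundle over $M$ of rank at least $N$ is associated.
\end{enumerate}
If they hold and $Q$ has an invariant metric of nonnegative curvature, then
all these bundles, and their unit sphere bundles, admit complete metrics of
nonnegative sectional curvature.
\end{main}

\begin{corollary}\label{c1}
Over a flag manifold or a Bott manifold, every complex vector bundle of
sufficiently large rank is topologically a sum of line bundles, and admits a
complete metric of nonnegative curvature.
\end{corollary}

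\begin{corollary}\label{c2}
For every $m$ there is a closed simply connected nonnegatively curved manifold
of dimension $2m$, with Poincar\'e polynomial $(1+t^2)^m$, over which every
real vector bundle of sufficiently large rank admits a complete metric of
nonnegative curvature. The same conclusion holds over $SU(n)/T$ for
$n=3,4,5,7$, over $Spin(7)/T$, and over $G_2/T$.
\end{corollary}

\begin{corollary}\label{c3}
For every $j$ there are a nonnegatively curved locally symmetric rational
homology sphere $\Sigma^{4j}$, a map $f\colon\Sigma\to S^{4j}$ of nonzero
degree, and an integer $N$ with the following property. For every real bundle
$E$ over $S^{4j}$ of rank at least $N$, the bundle $f^*E$ admits a parallel
connection and a complete metric of nonnegative curvature.
\end{corollary}

Most earlier results in high dimensions are stable ones. Rigas \cite{R} showed
that any bundle over a sphere acquires nonnegative curvature after a trivial
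bundle is added. This was extended to many other bases in \cite{GA},
\cite{GAZ} and \cite{AGZ}. The rank of the trivial summand depends on the
bundle, and when there are infinitely many stable classes these results do not
bound it. A bound that works for infinitely many classes at once was found by
Grove and Ziller for $S^4$, $\CP^2$ and some other four-manifolds \cite{GZ1},
\cite{GZ2}, and recently by Shen for $\CP^3$ and its blow-up \cite{S}. Over
those bases $p_1$ is the only rational Pontryagin class. In
Corollaries~\ref{c1} and~\ref{c2}, classes of arbitrarily high degree are
present and none of them is restricted.

We do not settle the question of Cheeger and Gromoll itself. Obstructions are
known when the fundamental group is infinite \cite{OW}, \cite{BK}, but we find
none for a simply connected base, and we add no new bundles over the standard
spheres. Our values of $N$ also lie well above the stable range.

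Neither half of Condition A can be dropped. For $S^4=Spin(5)/Spin(4)$ we have
$C^2=0$, so that (A1) holds and (A2) fails. Every bundle is virtually
associated, but only finitely many in each rank are associated. For
$\CP^2=SU(3)/U(2)$, (A2) holds and (A1) fails. Here $p_1$ is bounded below on
the associated bundles of any given rank. In both cases the gluing
construction of Grove and Ziller supplies the missing metrics in large rank.
Thus Condition A marks the limit of the quotient construction, and not of
nonnegative curvature.

The proof rests on two observations. The first is that, for a line bundle $L$,
\begin{equation}\label{power}
L^d-1\equiv d\,(L-1)\pmod{(L-1)^2}
\end{equation}
in $K(M)$. To first order, $d$ copies of $L$ may be traded for one copy of
$L^d$. Applied to the successive powers of a nilpotent ideal, this writes
every class of a finite index subgroup as a \emph{difference} of associated
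bundles of bounded rank. The second observation removes the minus signs. The
even moments of a Gaussian vector are powers of its covariance, so the single
relation in (A1) produces a positive relation in every higher degree. This
second device is modeled on the identities in Hilbert's solution of Waring's
problem \cite{H}. That the minus signs are a real difficulty was shown by
DeVito and Gonz\'alez-\'Alvaro \cite{DG}, who found associated bundles over
biquotients that have no associated inverse.

Inverses are constructed in \S2. In \S3 we bound the rank, prove the Main
Theorem, and extend it to disconnected groups. Section 4 contains the proof of
Theorem~\ref{when}. In \S5 we derive the corollaries, determine the symmetric
spaces over which all unitary bundles of large rank have parallel connections,
and combine our argument with that of Grove and Ziller.

\section{Inverses of associated bundles}

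We begin with some standard facts, for which see \cite{AH}. Write
$[E]=E-\rk E$ for the reduced class of a bundle, and $\tilde A_\F$ for the
subgroup of $A_\F$ of virtual rank zero. The Chern character of a real bundle
means that of its complexification. The group $K_\F(M)$ is finitely generated,
the kernel of $\ch$ is its torsion subgroup, and the ideal $\tilde K(M)$ is
nilpotent. In each rank greater than $\dim M$, every reduced class is
represented by exactly one bundle up to isomorphism.

Let $\rho\colon K(M)\to K_\F(M)$ be the identity if $\F=\C$, and realification
if $\F=\R$. It maps $A_\C$ into $A_\F$. In the real case $\ch(\rho\xi)$ is
twice the part of $\ch\xi$ in degrees divisible by four.

Until Theorem~\ref{disc} the group $H$ is connected. If $T$ is a maximal torus
of $H$, then the Chern characters of the characters of $T$ span $H^*(BT;\Q)$
up to any given degree. Averaging over the Weyl group gives
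\begin{equation}\label{span}
\operatorname{span}_\Q\ch(A_\C)=C,\qquad
\operatorname{span}_\Q\ch(\tilde A_\F)=C_\F^+.
\end{equation}
The rational first Chern classes of associated line bundles form a lattice
$\Lambda$ in $C^2\otimes\R$.

\begin{lemma}\label{monoid}
Let $\mathcal P$ be a submonoid that generates a finitely generated abelian
group $\Gamma$. If every homomorphism $\Gamma\to\R$ that is nonnegative on
$\mathcal P$ vanishes, then $\mathcal P=\Gamma$.
\end{lemma}

\begin{proof}
The convex cone spanned by $\mathcal P$ in $\Gamma\otimes\R$ lies in no closed
half-space, so it is the whole space. Given $\gamma\in\mathcal P$, we can
therefore write $-\gamma$ as a nonnegative real combination of finitely many
elements of $\mathcal P$. The coefficients solve a rational system of linear
equations and inequalities, and may be taken rational. After clearing
denominators and torsion, $-n\gamma\in\mathcal P$ for some $n\ge1$. Then
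$-\gamma=(n-1)\gamma+(-n\gamma)\in\mathcal P$.
\end{proof}

\begin{lemma}\label{moment}
Assume (A1). Let $a\in C$, and let $f$ be a linear functional on $C\otimes\R$.
If the function $x\mapsto f(ae^x)$ is bounded below on $\Lambda$, then
$f(ax^j)=0$ for all $x\in C^2\otimes\R$ and all $j\ge1$.
\end{lemma}

\begin{proof}
Suppose not, and let $j\ge1$ be the largest integer for which the polynomial
$p(x)=f(ax^j)$ is not identically zero. Replace $x\in\Lambda$ by $nx$, divide
by $n^j$, and let $n\to\infty$. This shows that $p\ge0$ on $\Lambda$. By
homogeneity and continuity, $p\ge0$ on $C^2\otimes\R$.

Take $x_1,\dots,x_s$ as in (A1), and let $\mu$ be the standard Gaussian
measure on $\R^s$. In any commutative real algebra,
\begin{equation}
\int_{\R^s}\Big(\sum t_ix_i\Big)^j\,d\mu(t)=
\begin{cases}
(j-1)!!\,\big(\sum x_i^2\big)^{j/2}&\text{for $j$ even,}\\
0&\text{for $j$ odd.}
\end{cases}
\end{equation}
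In our case both expressions are zero. The nonnegative continuous function
$p(\sum t_ix_i)$ thus has integral zero, and so vanishes. Since the $x_i$
span, $p=0$, a contradiction.
\end{proof}

\begin{proposition}\label{inverse}
\leavevmode
\begin{enumerate}
\item Assume (A1). For every associated complex line bundle $L$ there are
associated line bundles $L_2,\dots,L_n$ such that $L+L_2+\dots+L_n=n$ in
$K(M)$.
\item Assume Condition A over $\F$. Every element of $\tilde A_\F$ is the
reduced class of an associated $\F$-bundle.
\end{enumerate}
\end{proposition}

\begin{proof}
Any homomorphism from a subgroup of $A_\F$ to $\R$ has the form $f\circ\ch$
for a linear functional $f$ on $C\otimes\R$, because $\ch$ is injective modulo
torsion.

For (1), let $\mathcal P$ be the monoid generated by the reduced classes of
associated line bundles. If $f\circ\ch\ge0$ on $\mathcal P$, then
$f(e^x)\ge f(1)$ on $\Lambda$. Lemma~\ref{moment} with $a=1$ gives
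$f(e^x-1)=0$, so $f\circ\ch$ vanishes on $\mathcal P$. By Lemma~\ref{monoid},
$-[L]\in\mathcal P$.

For (2), let $\mathcal P$ consist of the reduced classes of associated
$\F$-bundles, and suppose that $f\circ\ch\ge0$ on $\mathcal P$. We may take
$f$ to be zero in degree zero and, if $\F=\R$, in all degrees not divisible by
four. Let $V$ be an associated complex bundle and $L$ an associated line
bundle with first Chern class $x$. Evaluating on $\rho[V\otimes L]$ gives
$f(\ch(V)e^x)\ge0$. By Lemma~\ref{moment}, $f(\ch(V)x)=0$ for all $V$ and $x$.
It follows from \eqref{span} that $f$ vanishes on the ideal generated by
$C^2$, and then from (A2) that it vanishes on $C_\F^+$. Hence $f\circ\ch=0$ on
$\tilde A_\F$, and Lemma~\ref{monoid} applies.
\end{proof}

\section{The bound on the rank}

Call a subset of $\tilde K_\F(M)$ \emph{bounded} if its elements are the
reduced classes of associated $\F$-bundles of uniformly bounded rank. The sum
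of finitely many bounded sets is bounded. Trivial bundles are associated, and
bundles of rank greater than $\dim M$ are classified by their reduced classes.
Statement (2) of the Main Theorem therefore says precisely that $\tilde A_\F$
is bounded.

\begin{lemma}\label{family}
Assume Condition A over $\F$. For an associated line bundle $L$ and a class
$W\in A_\C$, the set $\{\rho((L^d-1)W):d\in\Z\}$ is bounded.
\end{lemma}

\begin{proof}
Write $W=V-V'$ with $V$ and $V'$ associated, and choose $L_2,\dots,L_n$ as in
Proposition~\ref{inverse}(1). The Adams operation $\psi^d$, which is defined
for all $d\in\Z$, turns the relation there into
\begin{equation}
L^d+L_2^d+\dots+L_n^d=n.
\end{equation}
Consequently
\begin{equation}
(L^d-1)W=L^dV+(L_2^d+\dots+L_n^d)V'-\big(V+(n-1)V'\big).
\end{equation}
The first two terms on the right are associated bundles whose ranks do not
depend on $d$. The last bundle does not depend on $d$ at all, and by
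Proposition~\ref{inverse}(2) its image under $\rho$ has an associated stable
inverse. The left side has virtual rank zero, so the claim follows on taking
reduced classes.
\end{proof}

Let $J$ be the ideal of $A_\C$ generated by the classes $L-1$, where $L$ runs
through the associated line bundles. We put $J^0=A_\C$.

\begin{proposition}\label{ideal}
If Condition A holds over $\F$, then $\rho(J)$ is bounded.
\end{proposition}

\begin{proof}
For $j\ge1$, the group $J^j$ is finitely generated, and it is spanned by
products $(L-1)W$ with $W\in J^{j-1}$. Fix finitely many such products
$(L_\alpha-1)W_\alpha$, $\alpha\in I_j$, that generate it. An element
$\xi\in J^j$ can be written as $\sum d_\alpha(L_\alpha-1)W_\alpha$ with
integers $d_\alpha$. By \eqref{power},
\begin{equation}
\xi-\sum_{\alpha\in I_j}(L_\alpha^{d_\alpha}-1)W_\alpha\in J^{j+1}.
\end{equation}
Now $J^{m+1}=0$ for some $m$. Starting with $j=1$ and repeating this step, we
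express every element of $J$ in the form
\begin{equation}\label{expansion}
\sum_{j=1}^m\sum_{\alpha\in I_j}(L_\alpha^{d_\alpha}-1)W_\alpha .
\end{equation}
Only the exponents depend on the element. Thus $\rho(J)$ is contained in a
finite sum of the bounded sets of Lemma~\ref{family}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Assume Condition A. Since $e^x-1$ is $x$ times a unit of $C$, the rational
span of $\ch(J)$ is the ideal generated by $C^2$. This ideal is graded, so
(A2) shows that $\ch(\rho J)$ spans $C_\F^+$. By \eqref{span}, $\rho(J)$ has
finite index in $\tilde A_\F$. Proposition~\ref{inverse}(2) provides an
associated bundle in each of the finitely many cosets, and $\rho(J)$ is
bounded by Proposition~\ref{ideal}. Hence $\tilde A_\F$ is bounded.

Conversely, suppose that every element of $\tilde A_\F$ is represented by an
associated bundle of rank at most $N$. A finite cover of $H$ has the form
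$H'\times Z$ with $H'$ semisimple and $Z$ a torus, and its classifying space
has the same rational cohomology as $BH$. A complex representation of this
cover is a sum of tensor products of irreducible representations of $H'$ with
characters of $Z$. So for an associated bundle $E$,
\begin{equation}\label{split}
\ch E=\sum_a v_a\,e^{x_a},\qquad x_a\in C^2,
\end{equation}
where $v_a\in C$ is the image of the Chern character of an irreducible
representation of $H'$. The class $v_a$ has no component of degree two. If
$\rk E\le N$, there are only finitely many possibilities for the list of the
$v_a$.

Modulo the ideal generated by $C^2$, the right side of \eqref{split} is
$\sum v_a$. The image of $\ch(\tilde A_\F)$ in the quotient is therefore a
finite subgroup of a rational vector space, and is zero. With \eqref{span}
this proves (A2).

Next let $f$ be a linear functional on $C^4\otimes\R$ such that $f(x^2)\ge0$
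for all $x\in\Lambda$, and hence for all $x\in C^2$. The component of degree
four in \eqref{split} is the sum of the corresponding components of the $v_a$
and of positive multiples of the $x_a^2$. So $f\circ\ch_2$ is bounded below on
$\tilde A_\F$. As this is a group, $f\circ\ch_2$ vanishes on it. Evaluating on
$\rho[L]$, we get $f(x^2)=0$ for all $x\in\Lambda$. By Lemma~\ref{monoid}, the
monoid generated by the squares of elements of $\Lambda$ is a group. If
$x_1,\dots,x_r$ is a basis of $\Lambda$, then $-(x_1^2+\dots+x_r^2)$ is thus a
sum of squares. This is (A1).

The last assertion of the theorem is O'Neill's formula for the submersions
from $Q\times V$ and from the product of $Q$ with the unit sphere of $V$.
\end{proof}

The implication that produces metrics survives when $H$ has several
components.

\begin{theorem}\label{disc}
Let $H$ be compact, with identity component $H_0$. If $\hat M=Q/H_0$ satisfies
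Condition A over $\F$, then every virtually associated $\F$-bundle of
sufficiently large rank over $M=Q/H$ is associated.
\end{theorem}

\begin{proof}
Let $\pi\colon\hat M\to M$ be the covering, and $e$ its degree. The direct
image $\pi_!$ is additive on $K_\F$, and takes the bundle associated to a
representation of $H_0$ to the one associated to the induced representation of
$H$. Put $\Phi=\pi_!(1)$. Since $\pi^*\Phi$ is trivial and $\pi^*$ is
injective on rational cohomology, $[\Phi]$ has finite order.

Consider the subgroup $B=\pi_!(\tilde A_\F(\hat M))$ of $\tilde A_\F(M)$. For
an associated bundle $V$ over $\hat M$ we have
\[
\pi_![V]=[\pi_!V]-(\rk V)[\Phi].
\]
The second term equals $k[\Phi]$ for some $k\ge0$ smaller than the order of
$[\Phi]$. The Main Theorem for $\hat M$ therefore shows that $B$ is bounded.
The projection formula
\begin{equation}\label{projection}
\pi_!\pi^*\xi=e\,\xi+[\Phi]\,\xi
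\end{equation}
shows that $B$ has finite index in $\tilde A_\F(M)$. The reduced classes of
associated bundles form a monoid that generates the finite quotient group, and
so maps onto it. Hence $\tilde A_\F(M)$ is bounded.
\end{proof}

\section{The cohomological condition}

We prove Theorem~\ref{when} in three steps. If $H$ is a torus, then $C$ is
generated by $C^2$, and only (A1) needs attention.

\begin{lemma}\label{torus}
If $T$ is a torus in a compact connected Lie group $G$, then $G/T$ satisfies
Condition A.
\end{lemma}

\begin{proof}
The weights of a faithful representation $V$ of $G$, restricted to $T$, give
classes $x_1,\dots,x_s$ that span $C^2$. The bundle $G\times_TV$ is trivial,
so $\sum x_i^2=2\ch_2(G\times_TV)=0$.
\end{proof}

\begin{lemma}\label{bott}
Every Bott manifold satisfies Condition A.
\end{lemma}

\begin{proof}
As $(S^3)^m$ is $2$-connected, all complex line bundles are associated, and
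$C^2$ is the whole of $H^2$. We use induction on the height of the tower. The
cohomology of $M_i$ is generated over that of $M_{i-1}$ by a class $y$ of
degree two, with $y^2=y\ell$ for some $\ell\in H^2(M_{i-1};\Q)$. Thus
$(2y-\ell)^2=\ell^2$.

Let $x_1,\dots,x_s$ span $H^2(M_{i-1};\Q)$ and satisfy $\sum x_a^2=0$. For a
large integer $n$, the element $n\sum x_a^2-\ell^2$ of the symmetric square of
this space is positive definite. It is then a sum $\sum w_b^2$ of squares of
rational classes, which span the space. In $H^4(M_i;\Q)$ we obtain
$(2y-\ell)^2+\sum w_b^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{when}]
It remains to consider a simply connected homogeneous space $M$ of positive
Euler characteristic. Such a space is a product of factors $G_i/H_i$, with
$G_i$ simple and $H_i$ connected of maximal rank \cite{BS}. By Borel's theorem
\cite{B2}, $C=H^*(M;\Q)$. Moreover, $H^*(G_i/H_i;\Q)$ is the ring of
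polynomials on a Cartan subalgebra that are invariant under the Weyl group of
$H_i$, modulo the ideal generated by the positive degree invariants of the
Weyl group of $G_i$.

Assume (A1), and restrict the relation to a factor with $H^2\ne0$. We obtain a
nonzero quadratic form $\sum x_a^2$ on the Cartan subalgebra, which vanishes
on the part lying in $[\mathfrak h_i,\mathfrak h_i]$. The form is zero in
$H^4$, so it is a multiple of the Killing form of $G_i$, and is nondegenerate.
Hence $H_i$ is a torus. It follows that $M=F\times M'$, where $F$ is a flag
manifold and $H^2(M';\Q)=0$. By Lemma~\ref{torus}, every such product does
satisfy (A1).

The quotient of $C$ by the ideal generated by $C^2$ is $H^*(M';\Q)$. Over
$\C$, then, (A2) says that $M'$ is a point. Over $\R$ it says that all classes
of positive degree on $M'$ have degree $2$ modulo $4$, and in particular that
all their products vanish. By Poincar\'e duality this happens exactly when
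$M'$ is a point or a rational homology sphere of dimension $4j+2$. A simply
connected homogeneous space of the latter kind is a sphere \cite{B1}.
\end{proof}

\section{Examples and applications}

\subsection*{A. Flag manifolds}

Write the flag manifold as $G/T$ with $G$ simply connected. Its complex
$K$-theory is generated by homogeneous line bundles \cite{AH}, \cite{P}. So
every complex bundle is virtually associated, and the Main Theorem gives
Corollary~\ref{c1} for $G/T$. For the flag manifolds listed in
Corollary~\ref{c2}, the equality $A_\R=KO(G/T)$ is due to Gonz\'alez-\'Alvaro
and Zibrowius \cite{GAZ}, and the corollary follows for them as well.

In the complex case the bound can be written down.

\begin{proposition}\label{explicit}
Let $G$ have rank $r$ and Weyl group $W$, and let $\dim G/T=2m>0$. Every
complex bundle over $G/T$ of rank at least
\begin{equation}
N=|W|\sum_{j=1}^m2^{j-1}\binom{r+j-1}{j}
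\end{equation}
is a sum of line bundles.
\end{proposition}

\begin{proof}
Here $J=\tilde K(G/T)$ and $J^{m+1}=0$. Let $L_1,\dots,L_r$ come from a basis
of the characters of $T$. The monomials of degree $j$ in the classes $L_i-1$
generate $J^j/J^{j+1}$, and may be used in \eqref{expansion}. Each of them
contributes $2^{j-1}$ line bundles with a plus sign and as many with a minus
sign.

If $L^\lambda$ is the line bundle of weight $\lambda$, then
$\sum_{w\in W}L^{w\lambda}$ comes from a virtual representation of $G$, and
equals $|W|$ in $K(G/T)$. So $-[L^\lambda]$ is a sum of $|W|-1$ reduced line
bundles. Every reduced class is thus represented by a sum of $N$ line bundles.
Finally $N\ge m$, and complex bundles of rank at least $m$ are determined by
their reduced classes.
\end{proof}

\begin{remark}
This value is not sharp, but the quotient construction cannot do with a small
one. Sums of $N$ line bundles depend on $Nr$ integers, and their Chern
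characters must be Zariski dense in a space of dimension $|W|-1$. So any valid
bound satisfies $N\ge(|W|-1)/r$.
\end{remark}

\subsection*{B. Bott manifolds}

By the projective bundle theorem, the complex $K$-theory of a Bott manifold is
generated by line bundles. Together with Lemma~\ref{bott}, this completes the
proof of Corollary~\ref{c1}.

For real bundles we use a known criterion; compare \cite{BB}. If a complex $X$
has only even-dimensional cells, then $\Sq^2$ is a differential and a
derivation on $H^*(X;\Z_2)$.

\begin{lemma}\label{real}
Let $X$ be a finite connected complex with only even-dimensional cells. If the
homology of $\Sq^2$ vanishes in all positive degrees divisible by eight, then
realification $\tilde K(X)\to\widetilde{KO}(X)$ is onto.
\end{lemma}

\begin{proof}
By the Bott exact sequence, the cokernel embeds in $\widetilde{KO}^{-1}(X)$.
The terms of the Atiyah--Hirzebruch spectral sequence that contribute to this
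group are $H^{8j}(X;\Z_2)$, $j>0$. The incoming differential $d_2$ is
reduction modulo two followed by $\Sq^2$, and the outgoing one is $\Sq^2$
\cite{F}. Since reduction is onto, none of these terms survives.
\end{proof}

Let $M_1=S^2$, and at each later stage take $\xi_i$ to be the tautological
line bundle of the preceding projective bundle. The resulting $M_m$ is known
as the bounded flag manifold. Its Poincar\'e polynomial is $(1+t^2)^m$, and
its cohomology modulo two is generated by $y_1,\dots,y_m$, with $y_1^2=0$ and
$y_i^2=y_{i-1}y_i$.

For $m\ge2$ we have, with coefficients in $\Z_2$,
\[
H^*(M_m)=H^*(M_{m-1})\oplus y_mH^*(M_{m-1}).
\]
Both summands are preserved by $\Sq^2$, and $\Sq^2(y_ma)=y_mD(a)$ with
$D=\Sq^2+y_{m-1}$. Write $a=b+y_{m-1}c$, where $b,c\in H^*(M_{m-2})$. Then
\begin{equation}
D(a)=\Sq^2b+y_{m-1}(b+\Sq^2c).
\end{equation}
If $D(a)=0$, then $b=\Sq^2c$, and so $a=D(c)$. The second summand is therefore
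acyclic. By induction the homology of $\Sq^2$ on $M_m$ is that of $S^2$.
Lemma~\ref{real} now shows that every real bundle over $M_m$ is virtually
associated, and Corollary~\ref{c2} follows.

\subsection*{C. Spheres up to rational equivalence}

The sphere $S^{4j}$ violates Condition A. Passing to finite fundamental groups
removes the difficulty, by way of Theorem~\ref{disc}.

\begin{proof}[Proof of Corollary~\ref{c3}]
Put $m=2j$. Let $\Gamma$ be the group of isometries of $(S^2)^m$ that act
antipodally on an even number of factors and trivially on the others. It acts
freely and preserves orientation. The only invariant rational cohomology
classes lie in degrees $0$ and $2m$, so $\Sigma=(S^2)^m/\Gamma$ is a rational
homology sphere. We have $\Sigma=SU(2)^m/H$, where $H_0$ is a maximal torus.

On $(S^2)^m$ the ring $A_\R$ has finite index in $KO$, by \eqref{span}. By
\eqref{projection}, $\tilde A_\R(\Sigma)$ then has finite index, say $n$, in
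$\widetilde{KO}(\Sigma)$. Let $f$ be a map $\Sigma\to S^{4j}$ of degree one,
followed by a self-map of the sphere of degree $n$. For every real bundle $E$
over the sphere, $[f^*E]$ is divisible by $n$, so $f^*E$ is virtually
associated. By Lemma~\ref{torus} and Theorem~\ref{disc}, it is associated once
the rank is large. Its canonical connection lifts to that of a homogeneous
bundle over the symmetric space $(S^2)^m$, and is therefore parallel.
\end{proof}

If the dimension is allowed to increase, one can treat any homogeneous space,
and without losing torsion classes.

\begin{theorem}
Let $H\subset G$ be compact connected Lie groups, and let $H'$ be the
normalizer in $H$ of a maximal torus of $H$. The projection
$f\colon G/H'\to G/H$ is an isomorphism on rational cohomology, and is
injective on every generalized cohomology theory. There is an integer $N$ such
that $f^*E$ admits a complete metric of nonnegative curvature for every
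virtually associated real bundle $E$ of rank at least $N$.
\end{theorem}

\begin{proof}
The fiber $H/H'$ has the rational cohomology of a point, and in particular has
Euler characteristic one. The first claim follows. The Becker--Gottlieb
transfer \cite{BG}, followed by $f$, is a stable self-map of $G/H$ that is an
isomorphism on integral homology, and hence a stable equivalence. This gives
the second claim. Finally, $f^*E$ is virtually associated for the group $H'$,
whose identity component is a torus. Lemma~\ref{torus} and Theorem~\ref{disc}
apply.
\end{proof}

Over a sphere every real bundle is virtually associated \cite{R}, \cite{GA}.
After the pullback $f$, then, the theorem of Rigas holds with a stabilization
that is independent of the bundle.

\subsection*{D. Parallel connections over symmetric spaces}

Combining the Main Theorem with that of \cite{GSW}, we can say when a parallel
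connection places no topological restriction on a bundle of large rank.

\begin{theorem}
Let $M$ be a simply connected symmetric space of compact type. Every complex
vector bundle of sufficiently large rank over $M$ admits a parallel unitary
connection if and only if $M=(S^2)^m\times M'$, where $m\ge0$ and $M'$ is a
point, an odd-dimensional sphere, or $SU(3)/SO(3)$.
\end{theorem}

\begin{proof}
Write $M=G/H$ with $G$ simply connected. By Corollary 2 of \cite{GSW}, a
bundle with a parallel unitary connection is associated. If this is so for all
bundles of large rank, then $A_\C=K(M)$, so that $C=H^{\rm even}(M;\Q)$, and
the Main Theorem gives Condition A over $\C$.

An irreducible factor with $H^2\ne0$ rationally is Hermitian, and its isotropy
group has maximal rank. As in \S4, (A1) forces that group to be a torus, and
the factor is $S^2$. By (A2), the product $M'$ of the remaining factors has no
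rational cohomology in positive even degrees. By Poincar\'e duality it is a
point or an odd-dimensional rational homology sphere. In the latter case it is
a sphere or $SU(3)/SO(3)$ \cite{W}.

Conversely, these spaces $M'$ have no integral cohomology in positive even
degrees. Hence $\tilde K(M')=0$ and $K(M)=K((S^2)^m)$. By
Corollary~\ref{c1}, every bundle of large rank over $M$ is a sum of line
bundles pulled back from $(S^2)^m$. These are homogeneous, and their canonical
connections are parallel.
\end{proof}

\subsection*{E. Flag bundles over the four-sphere}

Finally we show how the missing half of Condition A can sometimes be supplied
geometrically. Let $\beta$ generate $\tilde K(S^4)$, so that $\beta^2=0$. For
$d\in\Z$, let $P_d$ be the principal $SU(2)$-bundle over $S^4$ whose
associated rank two bundle is $E_d=2+d\beta$. Grove and Ziller proved that
every finite fiber product of the $P_d$ has a metric of nonnegative curvature
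that is invariant under its structure group. See \cite[Theorems E and F]{GZ1}
and \cite[Lemma 1.6]{GZ2}.

\begin{theorem}
Let $G$ be compact and simply connected, with maximal torus $T$, and let $P$
be any principal $G$-bundle over $S^4$. Every complex vector bundle of
sufficiently large rank over $M=P/T$ admits a complete metric of nonnegative
curvature.
\end{theorem}

\begin{proof}
The structure group of $P$ reduces to a product of copies of $SU(2)$, one for
each simple factor of $G$. Extension of the structure group preserves the
existence of an invariant metric of nonnegative curvature, by O'Neill's
formula. So the fiber product of $P$ with any $P_{d_1},\dots,P_{d_k}$ has such
a metric. It is a principal $T\times SU(2)^k$-bundle over $M$. Consequently
every sum of bundles of the forms $L^\lambda$ and $L^\lambda\otimes E_d$
admits a complete metric of nonnegative curvature.

By the Leray--Hirsch theorem, $K(M)$ is generated as a ring by $\beta$ and the
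$L^\lambda$. We run the proof of Proposition~\ref{ideal} for the nilpotent
ideal $\tilde K(M)$. As generators of its successive quotients we take
monomials in $\beta$ and the $L_i-1$, and we use $E_d-2$ in place of $L^d-1$
for the monomials containing $\beta$. This writes every reduced class as a
signed sum of a bounded number of bundles $L^\lambda$ and
$L^\lambda\otimes E_d$.

It remains to remove the signs. The sum $\sum_{w\in W}L^{w\lambda}$ comes from
a virtual representation of $G$. It is pulled back from $S^4$, and equals
$|W|+c\beta$ for some integer $c$. Thus
\begin{equation}
-[L^\lambda]=\sum_{w\ne1}[L^{w\lambda}]+[E_{-c}],\qquad
-[L^\lambda\otimes E_d]=[L^\lambda\otimes E_{-d}]-4[L^\lambda].
\end{equation}
Every reduced class is therefore represented by a sum of a bounded number of
bundles of the two permitted forms.
\end{proof}

For the Hopf bundle, $M=\CP^3$. In that case Shen \cite{S} obtains all real
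bundles of rank at least seven, a much better bound than ours.

\begin{thebibliography}{GSW}

\bibitem[AGZ]{AGZ} M. Amann, D. Gonz\'alez-\'Alvaro and M. Zibrowius,
\emph{Vector bundles of non-negative curvature over cohomogeneity one
manifolds}, arXiv:1910.05248.

\bibitem[AH]{AH} M. F. Atiyah and F. Hirzebruch, \emph{Vector bundles and
homogeneous spaces}, Proc. Sympos. Pure Math. \textbf{3} (1961), 7--38.

\bibitem[BB]{BB} A. Bahri and M. Bendersky, \emph{The $KO$-theory of toric
manifolds}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1191--1202.

\bibitem[BG]{BG} J. C. Becker and D. H. Gottlieb, \emph{The transfer map and
fiber bundles}, Topology \textbf{14} (1975), 1--12.

\bibitem[BK]{BK} I. Belegradek and V. Kapovitch, \emph{Topological
obstructions to nonnegative curvature}, Math. Ann. \textbf{320} (2001),
167--190.

\bibitem[B1]{B1} A. Borel, \emph{Some remarks about Lie groups transitive on
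spheres and tori}, Bull. Amer. Math. Soc. \textbf{55} (1949), 580--587.

\bibitem[B2]{B2} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es
principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of
Math. \textbf{57} (1953), 115--207.

\bibitem[BS]{BS} A. Borel and J. de Siebenthal, \emph{Les sous-groupes
ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv.
\textbf{23} (1949), 200--221.

\bibitem[CG]{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete
manifolds of nonnegative curvature}, Ann. of Math. \textbf{96} (1972),
413--443.

\bibitem[DG]{DG} J. DeVito and D. Gonz\'alez-\'Alvaro, \emph{Biquotient vector
bundles with no inverse}, arXiv:2105.02149.

\bibitem[F]{F} M. Fujii, \emph{$K_O$-groups of projective spaces}, Osaka J.
Math. \textbf{4} (1967), 141--149.

\bibitem[GA]{GA} D. Gonz\'alez-\'Alvaro, \emph{Nonnegative curvature on stable
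bundles over compact rank one symmetric spaces}, arXiv:1506.03972.

\bibitem[GAZ]{GAZ} D. Gonz\'alez-\'Alvaro and M. Zibrowius, \emph{The stable
converse soul question for positively curved homogeneous spaces},
arXiv:1707.04711.

\bibitem[GZ1]{GZ1} K. Grove and W. Ziller, \emph{Curvature and symmetry of
Milnor spheres}, Ann. of Math. \textbf{152} (2000), 331--367.

\bibitem[GZ2]{GZ2} K. Grove and W. Ziller, \emph{Lifting group actions and
nonnegative curvature}, Trans. Amer. Math. Soc. \textbf{363} (2011),
2865--2890.

\bibitem[GSW]{GSW} L. Guijarro, L. Sadun and G. Walschap, \emph{Parallel
connections over symmetric spaces}, arXiv preprint, December 1997.

\bibitem[H]{H} D. Hilbert, \emph{Beweis f\"ur die Darstellbarkeit der ganzen
Zahlen durch eine feste Anzahl $n$-ter Potenzen}, Math. Ann. \textbf{67}
(1909), 281--300.

\bibitem[\"OW]{OW} M. \"Ozaydin and G. Walschap, \emph{Vector bundles with no
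soul}, Proc. Amer. Math. Soc. \textbf{120} (1994), 565--567.

\bibitem[P]{P} H. V. Pittie, \emph{Homogeneous vector bundles on homogeneous
spaces}, Topology \textbf{11} (1972), 199--203.

\bibitem[R]{R} A. Rigas, \emph{Geodesic spheres as generators of the homotopy
groups of $O$, $BO$}, J. Differential Geom. \textbf{13} (1978), 527--545.

\bibitem[S]{S} W. Shen, \emph{Nonnegative curvature on vector bundles over
$\CP^3$ and its blow-up}, arXiv:2609.06659.

\bibitem[W]{W} J. A. Wolf, \emph{Symmetric spaces which are real cohomology
spheres}, Amer. J. Math. \textbf{91} (1969), 499--515.

\end{thebibliography}
\end{document}
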